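\documentclass{amsart}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\li}{\operatorname{li}}

\begin{document}

\title{Goldbach versus de Polignac numbers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benatar showed that a level of distribution beyond $1/2$ for the primes forces a dichotomy: the gaps between Goldbach numbers are bounded, or all but $x^{\kappa}$ of the even numbers up to $x$ are de Polignac numbers, where $\kappa<1$. This note gives a short elementary proof, with an explicit $\kappa$. All the sieve estimates are proved from scratch, without Fourier inversion, the zeta function or the evaluation of a singular series. The graph theory is replaced by the pigeonhole principle.
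\end{abstract}

\maketitle

\section{Introduction}
Write $\mathcal{P}$ for the primes, and call a finite set of integers $\mathcal{H}$ admissible if it misses a residue class modulo every prime. Hardy and Littlewood predicted that infinitely many translates of such a set lie in $\mathcal{P}$. The sieve of Maynard \cite{May} and Tao finds several primes in these translates when $\mathcal{H}$ is large, and it also links prime differences to prime sums. For instance, under the generalised Elliott--Halberstam conjecture, Polymath \cite[Theorem 1.5]{Poly} proved that either there are infinitely many twin primes or every large multiple of $6$ is within $2$ of a sum of two primes.

Benatar \cite[Theorem 1.1]{Ben} obtained a dichotomy of this kind from a much weaker hypothesis, and our purpose is to simplify its proof. Let $g_1<g_2<\cdots$ be the Goldbach numbers, that is, the sums of two primes. A de Polignac number is a positive integer which is a difference of two primes in infinitely many ways. We denote the set of these by $\mathcal{D}$, and its complement in the positive even integers by $\mathcal{D}^c$.

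\begin{theorem}\label{main}
Suppose that the hypothesis EH$[\theta]$, stated in \eqref{EH}, holds for some $\theta\in(1/2,1)$. Then one or both of the following are true.
\begin{itemize}
\item[(i)] There is a constant $C$ such that $g_{n+1}-g_n\leq C$ for all $n$.
\item[(ii)] For all large $x$ one has
$$|\mathcal{D}^c\cap[0,x]|\leq x^{\kappa},\qquad \kappa=1-\exp\big(-686(\theta-1/2)^{-3}\big).$$
In particular, $\mathcal{D}$ has full density in the even numbers.
\end{itemize}
\end{theorem}

The Goldbach numbers that we find are even, so it does not matter whether odd ones are admitted in (i). An earlier dichotomy between prime gaps and Goldbach gaps is due to Pintz \cite{Pintz0}. Unconditionally, $\mathcal{D}$ has positive lower density \cite{Pintz1}, and Li and Ma \cite{LiMa} have recently given the lower bound $1/6$ for this density in $\N$. They use Merikoski's result \cite{Mer} that primes can be found in two of four equal parts of a large admissible tuple. That result rests on Chen's sieve and is set up for shifts whose differences have only small prime factors, a condition which the shifts of the Goldbach problem need not meet. We know of no proof of Theorem \ref{main} other than the original one.

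We keep Benatar's strategy, which is to adjoin dual shifts to a tuple, bound a second moment, and look for a difference set $V-U$ inside $\mathcal{D}^c$. The savings occur in three places.

\begin{itemize}
\item[(a)] The differences between shifts and dual shifts have uncontrolled prime factors. In \cite{Ben} these lead to a singular series, which is extracted from Fourier integrals of Euler products with several types of local factor. We sift exactly by the primes up to nearly $\log N$, keeping \textsl{all} the surviving residue classes. The remaining troublesome primes have reciprocal sum $o(1)$ and are bounded trivially. One orthogonality calculation then gives both sieve asymptotics.
\item[(b)] In \cite{Ben} the smooth cutoff function and the bounds for its integrals are imported from \cite[Lemma 4.7]{Banks}. Our asymptotics require no smoothness. We use the function $1/t$ on an interval, and parametrise the sieve variables so that the sums to be evaluated are Riemann sums in one variable.
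\item[(c)] A pigeonhole argument on $k$-element sets replaces the case distinction on proportions of pairs, the K\H{o}v\'ari--S\'os--Tur\'an theorem and the iterative selection of admissible subsets.
\end{itemize}

The individual tools have a history. Our weights are a variant of Maynard's, written in his diagonal variables, and the truncated product in Lemma \ref{corr} is a crude form of the choice made in \cite{May}, \cite{Poly}. Expanding sieve weights in the nearly orthogonal functions $\chi_r$ used below goes back to Selberg's pseudo-characters \cite{Sel}; see also \cite{HB}, \cite{Ram}. Bounding prime pairs by changing the weight in one coordinate is the method of Banks, Freiberg and Maynard \cite{Banks}. Second moment arguments for partitioned tuples appear in that paper, in \cite{Pintz2}, \cite{Mer}, and in \cite[Section 4]{Ben}. The count in (c) is a translation-invariant form of the one behind \cite{kst}.

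No result of these papers is assumed. Besides EH$[\theta]$, we use only the estimates of Chebyshev and Mertens,
$$\prod_{p\leq x}p\leq 4^x,\qquad \sum_{p\leq x}\frac1p=\log\log x+O(1)\qquad (x\geq 2).$$

\begin{notation}
Throughout, $p$ is a prime, and $\mu,\varphi,\tau$ are the M\"obius, Euler and divisor functions. Asymptotic notation refers to the limit $N\to\infty$ with $\theta$, $k$ and $\mathcal{H}$ fixed, and implied constants may depend on these. A sum $\sum_n$ runs over $N<n\leq 2N$.
\end{notation}

\section{Setting up the weights}
\subsection{Preliminaries}
For $(a,q)=1$ let $E(x,a,q)=|\{p\leq x: p\equiv a \bmod q\}|-\li(x)/\varphi(q)$, where $\li(x)=\int_2^x dt/\log t$. The hypothesis EH$[\theta]$ states that
\begin{equation}\label{EH}
\sum_{q\leq x^{\theta}}\max_{(a,q)=1}|E(x,a,q)|\ll_A \frac{x}{(\log x)^A}\qquad\text{for every } A>0.
\end{equation}
We assume it from now on, and put
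$$\epsilon=\frac{\theta-1/2}{7}<\frac1{14},\qquad \rho=\frac14+\epsilon,\qquad \delta=\rho+2\epsilon<\frac{\theta}{2}.$$

{\bf The shifts.} Let $\mathcal{H}$ be an admissible set of $2k$ integers, let $K=4k$, and let $N$ tend to infinity through the multiples of $Q=\prod_{p\leq K}p$. Define
$$\{h_1,\dots,h_K\}=\mathcal{H}\cup(\mathcal{H}-3N),\qquad a_i(n)=1_{\mathcal{P}}(|n+h_i|).$$
For large $N$ the $h_i$ are distinct. They form an admissible set, since modulo each $p\leq K$ they occupy the same classes as $\mathcal{H}$. As $n$ runs over $(N,2N]$, so does each $|n+h_i|$, up to $O(1)$ values at the ends.

{\bf The small primes.} Set
$$z=\frac{\log N}{\sqrt{\log\log N}},\qquad W=\prod_{p\leq z}p=N^{o(1)},\qquad P=\prod_{z<p\leq N}p,\qquad B=\frac{\varphi(W)}{W}\log N.$$
Let $\Omega$ be the set of integers $n$ for which every $n+h_i$ is coprime to $W$, and let $\sigma$ be its density. By admissibility, $\sigma\geq Q^{-1}\prod_{K<p\leq z}(1-K/p)$. Mertens' estimate gives $\sigma\gg(\log z)^{-K}$ and $B\asymp P/\varphi(P)\asymp \log N/\log z$. All our sums will be measured against
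\begin{equation}\label{Z}
Z=\sigma NB^{-K}\gg N(\log N)^{-K}.
\end{equation}

{\bf The sieve variables.} On the set $\mathcal{R}$ of divisors of $P$, define a measure $m$ and its distribution function $t$ by
$$m(\{r\})=\frac{1}{B\varphi(r)},\qquad t(r)=m(\{s\in\mathcal{R}:s\leq r\}).$$
The total mass is $m(\mathcal{R})=P/(B\varphi(P))\ll1$. For $1\leq x\leq N$ we have the classical inequality (cf.\ \cite{vLR})
$$\frac{W}{\varphi(W)}\sum_{s\mid P,\ s\leq x}\frac1{\varphi(s)}
=\sum_{s\mid P,\ s\leq x}\frac1s\prod_{p\mid Ws}\Big(1+\frac1p+\frac1{p^2}+\cdots\Big)\geq\sum_{d\leq x}\frac1d\geq\log x,$$
which says that $m(\{s\leq x\})\geq \log x/\log N$. Hence $m(\mathcal{R})\geq1$, and
\begin{equation}\label{size}
r\leq N^{t(r)}\quad\text{whenever } t(r)<1.
\end{equation}
The points $t(r)$ cut $[0,m(\mathcal{R})]$ into intervals of lengths $m(\{r\})\leq 1/B=o(1)$. So for any fixed Riemann integrable $f$ supported in $[0,1]$, the definition of the integral gives
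\begin{equation}\label{riemann}
\int f(t(r))\,dm(r)=\int_0^1 f(t)\,dt+o(1).
\end{equation}

{\bf The weights.} We give powers of $\mathcal{R}$ the product measure, again written $m$, and let $\|\cdot\|$ be the $L^2$ norm. The operator $S_j$ integrates out the variable $r_j$:
$$S_jy=\int y\,dm(r_j).$$
A \textsl{test function} is a function $y:\mathcal{R}^K\to\R$, bounded independently of $N$, which vanishes unless $t(r_1)+\dots+t(r_K)\leq\delta$. By \eqref{size}, we have $r_1\cdots r_K\leq N^{\delta}$ on its support. Its weight is
\begin{equation}\label{weight}
w_y(n)=1_{\Omega}(n)\int y(\underline{r})\prod_{i=1}^K\chi_{r_i}(n+h_i)\,dm(\underline{r}),\qquad \chi_r(x)=\prod_{p\mid r}\big(1-p\,1_{p\mid x}\big).
\end{equation}
If $N<n\leq 2N$ and $a_i(n)=1$, then $|n+h_i|$ is a prime exceeding $N^\delta$, so $\chi_{r_i}(n+h_i)=1$ on the support of any test function. For two test functions $y,\tilde y$ it follows that
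\begin{equation}\label{marginal}
S_iy=S_i\tilde y\quad\Longrightarrow\quad a_i(n)w_y(n)=a_i(n)w_{\tilde y}(n).
\end{equation}

The next lemma is a Plancherel formula for \eqref{weight}. It is proved in full in the appendix.

\begin{lemma}\label{asymp}
For every test function $y$ and every $1\leq j\leq K$,
$$\sum_n w_y(n)^2=Z\big(\|y\|^2+o(1)\big),\qquad \sum_n a_j(n)w_y(n)^2=Z\big(\|S_jy\|^2+o(1)\big).$$
\end{lemma}

\subsection{A pair correlation estimate}

\begin{lemma}\label{corr}
There are a positive integer $k<\exp(2\epsilon^{-3})$ and a number $\gamma\geq 1/(\epsilon K)$, both depending only on $\theta$, with the following property. For each admissible $\mathcal{H}$ of size $2k$ there is a test function $y$ such that, for all $i\neq j$,
\begin{align}
\sum_n w_y(n)^2&\leq Z\big(1+o(1)\big),\label{zero}\\
\sum_n a_j(n)w_y(n)^2&\geq Z\big((1-\epsilon)\gamma+o(1)\big),\label{one}\\
\sum_n a_i(n)a_j(n)w_y(n)^2&\leq Z\big(\gamma^2/\rho+o(1)\big).\label{two}
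\end{align}
\end{lemma}

\begin{proof}
Put $\ell=2\epsilon^{-3}$ and $c=\epsilon/(e^{\ell}-1)$. Let $f(t)=\sqrt{c}/t$ on $[\epsilon e^{-\ell},\epsilon]$ and $f(t)=0$ elsewhere. Then
$$\int f(t)^2\,dt=1,\qquad \int tf(t)^2\,dt=c\ell,\qquad \gamma:=\Big(\int f(t)\,dt\Big)^2=c\ell^2.$$
The number $\epsilon^2/(c\ell)=\epsilon(e^\ell-1)/\ell$ lies between $\epsilon\ell/2>4$ and $e^\ell$. Let $K=4k$ be the largest multiple of $4$ not exceeding it. Then $k<e^{\ell}$ and $\epsilon^2/2\leq Kc\ell\leq\epsilon^2$, so $K\gamma\geq1/\epsilon$.

Writing $t_l=t(r_l)$, we take
$$y(\underline{r})=1_{t_1+\dots+t_K\leq2\epsilon}\prod_{l=1}^Kf(t_l).$$
Dropping the indicator and applying \eqref{riemann} in each variable, we get
\begin{equation}\label{upper}
\|y\|^2\leq1+o(1),\qquad \|S_jS_iy\|^2\leq\gamma^2+o(1).
\end{equation}
The first bound and Lemma \ref{asymp} give \eqref{zero}.

When $\sum_{l\neq j}t_l\leq\epsilon$, the indicator equals $1$ for all $t_j$ in the support of $f$. Therefore
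$$(S_jy)^2\geq\Big(\int f(t(r))\,dm(r)\Big)^2\Big(1-\frac1\epsilon\sum_{l\neq j}t_l\Big)\prod_{l\neq j}f(t_l)^2$$
in this region. The inequality also holds elsewhere, since its right side is then at most zero. Integrating it, we find that $\|S_jy\|^2\geq\gamma(1-Kc\ell/\epsilon)+o(1)\geq(1-\epsilon)\gamma+o(1)$. Lemma \ref{asymp} now gives \eqref{one}.

For \eqref{two} we spread $y$ evenly over a longer range of the $i$-th variable. Put
$$\tilde y=\frac{1_{t_i\leq\rho}}{\rho'}\,S_iy,\qquad \rho'=m(\{r:t(r)\leq\rho\})=\rho+o(1).$$
This is a test function because $\rho+2\epsilon=\delta$. It satisfies $S_i\tilde y=S_iy$ and $\|S_j\tilde y\|^2=\|S_jS_iy\|^2/\rho'$. By \eqref{marginal} and Lemma \ref{asymp},
$$\sum_n a_i(n)a_j(n)w_y(n)^2\leq\sum_n a_j(n)w_{\tilde y}(n)^2=Z\big(\|S_jS_iy\|^2/\rho'+o(1)\big),$$
and the second bound in \eqref{upper} completes the proof.
\end{proof}

\section{Goldbach versus de Polignac numbers}
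We now deduce Theorem \ref{main}. Fix $k$ and $\gamma$ as in Lemma \ref{corr}. Call $(U,V)$ an \textsl{admissible pair} if $U$ and $V$ are disjoint sets of $k$ integers each and $\mathcal{H}=U\cup V$ is admissible. The shifts $h_1,\dots,h_K$ then fall into four cells
$$U,\qquad V,\qquad U-3N,\qquad V-3N.$$

\begin{lemma}\label{cells}
Let $(U,V)$ be an admissible pair. For every sufficiently large multiple $N$ of $Q$, there are $n\in(N,2N]$ and shifts $h_i,h_j$ in different cells with $a_i(n)=a_j(n)=1$.
\end{lemma}

\begin{proof}
Suppose this fails for arbitrarily large $N$. Put $X=\sum_i a_i$ and $\lambda=K\gamma\geq1/\epsilon$. For such $N$ we have, on $(N,2N]$,
$$0\leq(X-\lambda)^2=\lambda^2-(2\lambda-1)X+\sum_{\substack{i\neq j\\ h_i,h_j\text{ in the same cell}}}a_ia_j.$$
The last sum has at most $K^2/4$ terms. Multiply by the weight $w_y(n)^2$ of Lemma \ref{corr}, sum over $n$, divide by $\lambda^2Z$ and let $N\to\infty$. This yields
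$$0\leq1-(2-\epsilon)(1-\epsilon)+\frac1{4\rho}\leq\frac1{1+4\epsilon}-(1-3\epsilon).$$
The right side is negative since $\epsilon<1/12$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that some admissible pair satisfies $V-U\subset\mathcal{D}^c$. Only finitely many pairs of primes have their difference in the finite set $V-U$, while the primes given by Lemma \ref{cells} exceed $N/2$. For large $N$, the two cells in that lemma can therefore be neither $U$ and $V$, nor $U-3N$ and $V-3N$. So the two primes are $n+h$ and $3N-n-h'$ for some $h,h'\in U\cup V$, and their sum is $3N+h-h'$. Every large multiple of $3Q$ is thus within a bounded distance of an even Goldbach number, which proves (i).

If there is no such pair, Lemma \ref{pigeon} below shows that
$$|\mathcal{D}^c\cap[0,x]|<2kQx^{1-1/k}\qquad\text{for all }x\geq1.$$
This proves (ii), because $1-1/k<1-\exp(-2\epsilon^{-3})=\kappa$.
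\end{proof}

\begin{lemma}\label{pigeon}
Let $x\geq1$, and let $\mathcal{A}\subset[1,x]$ be a set of at least $2kQx^{1-1/k}$ even integers. Then $V-U\subset\mathcal{A}$ for some admissible pair $(U,V)$.
\end{lemma}

\begin{proof}
Some class $b\bmod Q$ contains $M\geq2kx^{1-1/k}$ elements of $\mathcal{A}$. These form
$$\binom Mk\geq(M/k)^k\geq kx^{k-1}$$
sets of size $k$. Write each set as $v+S$ with $\min S=0$. There are at most $x^{k-1}$ possibilities for $S$, so one of them occurs with $k$ different values of $v$. Let $V$ consist of these values and put $U=-S$. Then $V-U\subset\mathcal{A}$, and the sets are disjoint since $\max U=0<\min V$.

Every element of $U\cup V$ is even and is congruent to $0$ or $b$ modulo $Q$. So $U\cup V$ misses a class modulo each $p\leq 4k$, and it is too small to cover the classes of any larger prime.
\end{proof}

\renewcommand{\theequation}{A-\arabic{equation}}
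\setcounter{equation}{0}
\section*{APPENDIX}
Here we prove Lemma \ref{asymp}. The function $w_y$ has period $WP$. We first average $w_y^2$ over a period, and then compare the result with the sum over $(N,2N]$.

To treat both assertions together we allow $j=0$, with $a_0=1$ and $S_0y=y$. Let $\E_0$ be the average over all classes $n\bmod WP$. For $j\geq1$, let $\E_j$ be the average over the classes with $(n+h_j,WP)=1$. In either case the residues of $n$ modulo the primes $p\leq N$ are independent.

\subsection*{Evaluating the average over a period}
Put $\Lambda=\{1,\dots,K\}\setminus\{j\}$, $L=|\Lambda|$ and $Y=S_jy$. Note that $Y\ll1$, because $m(\mathcal{R})\ll1$. On the classes over which $\E_j$ is taken, we have $w_y=1_{\Omega}G$ with
$$G(n)=B^{-L}\sum_{\underline{r}\in\mathcal{R}^{\Lambda}}Y(\underline{r})\prod_{i\in\Lambda}\prod_{p\mid r_i}\psi_p(n+h_i),\qquad
\psi_p(x)=\begin{cases}-1&\text{if }p\mid x,\\ 1/(p-1)&\text{if }p\nmid x.\end{cases}$$
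We shall show that
\begin{equation}\label{plancherel}
\E_jG^2=B^{-L}\big(\|Y\|^2+o(1)\big).
\end{equation}

For $p\mid P$ and $I,J\subset\Lambda$, define
$$T_p(I,J)=\E_j\prod_{i\in I}\psi_p(n+h_i)\prod_{i\in J}\psi_p(n+h_i),\qquad T_p^*(I,J)=\frac{1_{I=J}}{(p-1)^{|I|}}.$$
With $\Delta=\prod_{i<l}|h_i-h_l|$, we claim that
\begin{equation}\label{local}
T_p(I,J)-T_p^*(I,J)\ll\eta_p:=\frac1{p^2}+\frac{1_{p\mid\Delta}}{p}.
\end{equation}
Both terms equal $1$ if $I=J=\emptyset$. Otherwise let $F(n)$ be the product being averaged. It satisfies $|F|\leq1$, and $F\ll1/p$ off the classes $-h_i \bmod p$ with $i\in I\cup J$. Hence $T_p,T_p^*\ll1/p$, which settles the case $p\mid\Delta$.

Now let $p\nmid\Delta$, so that the classes $-h_1,\dots,-h_K$ are distinct. If $|I\cup J|\geq2$, then $F\ll1/p$ on these classes and $F\ll1/p^2$ off them, so $T_p,T_p^*\ll1/p^2$. If $|I\cup J|=1$, then $\E_0F=T_p^*$ exactly, because $\psi_p$ has mean $0$ and mean square $1/(p-1)$. For $j\geq1$, deleting the class $-h_j$ changes this average by $(\E_0F-F(-h_j))/(p-1)\ll1/p^2$. This proves \eqref{local}.

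Since $1\leq\Delta\leq N^{O(1)}$, only $O(\log N/\log z)$ primes above $z$ divide $\Delta$. Our choice of $z$ therefore gives
\begin{equation}\label{eta}
\sum_{p\mid P}\eta_p\ll\frac1z+\frac{\log N}{z\log z}=o(1).
\end{equation}

Pairs $\underline{r},\underline{s}\in\mathcal{R}^{\Lambda}$ correspond bijectively to families $(I_p,J_p)_{p\mid P}$ of pairs of subsets of $\Lambda$, through $I_p=\{i:p\mid r_i\}$ and $J_p=\{i:p\mid s_i\}$. By independence,
$$\E_jG^2=B^{-2L}\sum_{\underline{r},\underline{s}}Y(\underline{r})Y(\underline{s})\prod_{p\mid P}T_p(I_p,J_p).$$
Replacing every $T_p$ by $T_p^*$ leaves only the terms $\underline{r}=\underline{s}$, and gives exactly $B^{-L}\|Y\|^2$. To bound the cost of this replacement, we sum the inequality
$$\Big|\prod_pT_p-\prod_pT_p^*\Big|\leq\prod_p\big(T_p^*+|T_p-T_p^*|\big)-\prod_pT_p^*$$
over all families. As $\sum_{I,J}T_p^*(I,J)=(p/(p-1))^L$, the cost is
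$$\ll B^{-2L}\Big(\frac{P}{\varphi(P)}\Big)^L\Big(\prod_{p\mid P}\big(1+O(\eta_p)\big)-1\Big)=o(B^{-L}),$$
by \eqref{local}, \eqref{eta} and $P/\varphi(P)\ll B$. This proves \eqref{plancherel}.

The factor $1_\Omega$ depends only on $n\bmod W$, so it is independent of $G$. Its average is $\sigma$ for $j=0$, and $\sigma W/\varphi(W)=\sigma B^{-1}\log N$ for $j\geq1$. Put $M_0=N$, and $M_j=\li(2N)-\li(N)\sim N/\log N$ for $j\geq1$. In both cases \eqref{plancherel} gives
\begin{equation}\label{model}
M_j\,\E_jw_y^2=Z\big(\|S_jy\|^2+o(1)\big).
\end{equation}

\subsection*{The sums with weight $w_y^2$}
Insert into \eqref{weight} the identity
$$1_{(x,W)=1}\,\chi_r(x)=\sum_{e\mid W}\sum_{d\mid r}\mu(ed)\,d\,1_{ed\mid x}.$$
This writes $w_y(n)$ as a linear combination of the functions $\prod_i1_{e_id_i\mid n+h_i}$, where $e_i\mid W$, $d_i\mid P$ and $d_1\cdots d_K\leq N^{\delta}$. The coefficients are $O(1)$, because $y\ll 1$ and, for each $d\mid P$,
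$$d\cdot m(\{r:d\mid r\})=\frac{d}{B\varphi(d)}\cdot\frac{P/d}{\varphi(P/d)}=m(\mathcal{R})\ll1.$$
On squaring, each nonzero term becomes a bounded multiple of the indicator of one residue class. Its modulus $q$ is the least common multiple of $2K$ numbers $e_id_i$. Thus $q\mid WP$ and $q\leq WN^{2\delta}\leq N^{\theta}$, and at most $\tau(q)^{2K}$ terms have a given modulus $q$.

For any such class $b\bmod q$ we have
\begin{equation}\label{class}
\sum_na_j(n)1_{n\equiv b\,(q)}-M_j\,\E_j1_{n\equiv b\,(q)}\ll E_q:=1+\max_{(a,q)=1}\big(|E(N,a,q)|+|E(2N,a,q)|\big).
\end{equation}
Indeed, for $j=0$ the left side is $O(1)$. If $j\geq1$ and $(b+h_j,q)>1$, both of its terms vanish, the first because $|n+h_j|>q$. In the remaining case the average is $1/\varphi(q)$, and the sum counts, up to $O(1)$, the primes of $(N,2N]$ in one of the reduced classes $\pm(b+h_j)\bmod q$.

Trivially $E_q\ll N/q$, as $q/\varphi(q)\ll\log N$. Summing \eqref{class} and applying the Cauchy--Schwarz inequality, we obtain
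$$\sum_na_j(n)w_y(n)^2-M_j\,\E_jw_y^2\ll\sum_{\substack{q\mid WP\\ q\leq N^{\theta}}}\tau(q)^{2K}E_q
\ll\Big(N\sum_{q\mid WP}\frac{\tau(q)^{4K}}q\Big)^{1/2}\Big(\sum_{q\leq N^{\theta}}E_q\Big)^{1/2}.$$
In the last expression, the first sum equals $\prod_{p\leq N}(1+2^{4K}/p)=(\log N)^{O(1)}$. The second is $O_A(N(\log N)^{-A})$ for every $A$, by \eqref{EH}. In view of \eqref{Z} the whole error is $o(Z)$, and Lemma \ref{asymp} follows from \eqref{model}.\hfill$\square$

\end{document}
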